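# Exact reflection statistics and localization length of waves in one-dimensional random media with resonant absorbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve exactly the problem of wave reflection from a long one-dimensional medium containing randomly placed, damped resonators. The oscillator strengths are exponentially distributed, while the density, the damping and the distribution of resonance frequencies are arbitrary. The white-noise medium with uniform absorption is the special case without resonators. We prove that the joint distribution of the reflectance and the phase, at one or several detunings, is fixed by a single solution of $\psi''+\bar\epsilon\psi=0$. Here $\bar\epsilon$ is the average dielectric function and the independent variable is the complex detuning. The result has a product form, and we prove that no other passive medium with spatially uncorrelated disorder of finite variance has this property. For a broad absorption band the joint density is elementary at any scattering strength. We establish the duality between absorption and amplification for long samples and show that the average reflectance of the amplifying medium is infinite at every gain. We also derive the asymptotic form of Kim's numerical criterion for the random phase approximation.

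## I. INTRODUCTION

A wave entering a long one-dimensional random medium is localized, and whatever is not absorbed is sent back. The statistics of the complex reflection coefficient $r$ are therefore central both to electron transport in disordered wires and to the optics of random layered dielectrics [1,2]. With coherent absorption or amplification, the modulus and the phase of $r$ are both random, and they are generally correlated.

Most analytical work treats weak disorder in the random phase approximation (RPA), which takes the phase to be uniform [3–6]. Kim [7] went beyond it for Gaussian white noise with uniform absorption or gain by solving a truncated hierarchy of moment equations numerically. He found a nonuniform phase distribution and a nonmonotonic average reflectance, and he proposed the position of its minimum as a criterion for the RPA. The odd Fourier coefficients of the phase distribution had to be interpolated, and the validity of the dual relation for long amplifying samples was conjectured.

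Recently Fyodorov [8] obtained the stationary distribution of the boundary admittance explicitly for white noise with uniform absorption and any number of channels. For one channel this determines the law of $r$ in Kim's model. Much less is known when the scatterers are strong and are themselves the absorbers, as for resonators or emitters in a waveguide [9,10]. Tsironis and Moustakas [9] found the support and the tails of the distribution for a chain of lossy scatterers. Marklof, Tourigny and Wołowski [11] found the invariant density of a complex continued fraction with gamma-distributed entries. For exponential entries, it describes one species of absorbing scatterers in a host of zero permittivity. Lyapunov exponents, which require less information than the law of $r$, are known for several non-Gaussian models [12–14].

In this paper we obtain the full distribution for a class of media that contains one member for every passive average dielectric function. The class includes any mixture of resonances with a common damping and exponential strengths, and it includes Kim's model. The solution for media with resonators and the converse statement characterizing the class are our main results. We claim no priority for the purely Gaussian law, which we use as a check and to settle questions raised in Ref. [7].

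Two ideas come from elsewhere. The change of variables we use is Jacobi's elliptic coordinates, in the form familiar from the Gaudin model [15]. Our answer is expressed through a gamma random measure, and it parallels the theorem of Nakano, Trinh and Trinh [16] that certain random Jacobi matrices have Dirichlet processes as spectral measures.

Section II defines the model. Section III derives the distribution, its converse and the localization length. Section IV gives explicit results, and Sec. V concludes.

## II. MODEL

The electric field of a wave of frequency $\omega=ck$ obeys

$$\frac{d^2E}{dz^2}+k^2\epsilon(z)E=0. \tag{1}$$

Outside the slab $0\le z\le L$ we have $\epsilon=1$. Inside it,

$$\epsilon(z)=1+a+i\gamma+\delta\epsilon(z)+\sum_n\frac{f_n\,\delta(z-z_n)}{\omega_n^2-\omega^2-i\Gamma\omega}. \tag{2}$$

The terms before the sum form Kim's model, in which $\delta\epsilon$ is Gaussian white noise of strength $g$. The sum describes thin Lorentz oscillators at Poisson positions $z_n$. The frequencies $\omega_n$ are independent and have an arbitrary distribution. The strengths are $f_n=\bar f w_n$, with independent exponential variables $w_n$ of unit mean. This law arises when $f_n$ is the squared modulus of a complex Gaussian coupling, or for thin films of exponentially distributed thickness.

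We introduce

$$x=kz,\qquad \Delta_n=\frac{\omega_n^2-\omega^2}{k\bar f},\qquad \eta=\frac{\Gamma\omega}{k\bar f}>0,\qquad D=\frac{gk}{2}.$$

The $n$th resonator then contributes $w_n\delta(x-x_n)/(\Delta_n-i\eta)$. Let $\rho(d\Delta)$ be the mean number of resonators per unit $x$ with detuning in $d\Delta$. We impose one relation,

$$\gamma=D\eta . \tag{3}$$

It is no restriction for resonators in a uniform lossless host, where $\gamma=D=0$. Nor is it a restriction for Kim's absorbing model, where $\rho=0$ and Eq. (3) defines $\eta$. His parameters $C=4/gk$ and $\beta=C\gamma$ are then $C=2/D$ and $\beta=2\eta$. When both kinds of disorder are present, Eq. (3) requires them to have the same ratio of absorption to scattering.

It is useful to replace $i\eta$ by an arbitrary point $\zeta$ of the upper half-plane $\mathbb H$. The integrated permittivity becomes

$$\Lambda(x,\zeta)=\bar\epsilon(\zeta)\,x+\sqrt{2D}\,B(x)+\Big[\sum_{0<x_n\le x}\frac{w_n}{\Delta_n-\zeta}-\text{its mean}\Big], \tag{4}$$

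where $B$ is standard Brownian motion. The average dielectric function is

$$\bar\epsilon(\zeta)=b+D\zeta+\int\Big(\frac1{\Delta-\zeta}-\frac{\Delta}{1+\Delta^2}\Big)\rho(d\Delta), \tag{5}$$

with $b$ real. For finite $\rho$, $b=1+a+\int\Delta(1+\Delta^2)^{-1}\rho(d\Delta)$.

Changing $\operatorname{Im}\zeta$ changes the damping. Changing $\operatorname{Re}\zeta$ shifts all detunings, which for $D=0$ is a frequency scan with $k$ held fixed.

We allow every $\rho$ with $\int\rho(d\Delta)/(1+\Delta^2)<\infty$, reading the bracket in Eq. (4) as a compensated Poisson integral. We exclude the trivial case $D=\rho=0$. By the Nevanlinna representation, $\bar\epsilon$ can then be any holomorphic function on $\mathbb H$ with positive imaginary part. The wave equation is understood as the linear system $E'=U-\Lambda E$, $U'=\Lambda U-\Lambda^2E$, which has locally bounded coefficients.

## III. METHOD

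A wave of unit amplitude is incident from the right. We write $r=\sqrt R\,e^{i\theta}$ for the reflection coefficient, $t$ for the transmission coefficient, and $T=|t|^2$. In terms of the admittance $Z=X+iY=-E^{-1}dE/dx$, the invariant imbedding equation [2,7] is

$$dZ=Z^2dx+d\Lambda,\qquad Z(0)=i,\qquad r=\frac{i-Z}{i+Z}\Big|_{x=kL}. \tag{6}$$

### A. The Long-Sample Limit

The imaginary part of $\Lambda$ is nondecreasing, so the flux $J=Y|E|^2$ satisfies

$$dJ=|E|^2\,d\operatorname{Im}\Lambda\ge0. \tag{7}$$

Hence a solution of Eq. (6) that starts in $\mathbb H$ exists for all $x$ and stays in $\mathbb H$. Two solutions in the same sample obey

$$\frac{|Z_1-Z_2|^2}{Y_1Y_2}=\frac{|E_1E_2'-E_2E_1'|^2}{J_1J_2}, \tag{8}$$

and the Wronskian on the right is constant.

Suppose that $Z_1$ is a stationary solution. The increments of $\ln J_1$ over unit intervals form a stationary nonnegative sequence, and almost surely they are not all zero. By Poincaré recurrence, $J_1\to\infty$. Equation (8) then gives $|Z_2-Z_1|/Y_1\to0$ almost surely.

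A stationary law, if one exists, is therefore unique and is the limit law for every initial value in $\mathbb H$. Uniqueness also makes the stationary process ergodic. The same argument applies jointly to finitely many values of $\zeta$.

### B. The Average Admittance

We need a holomorphic function $\Omega$ on $\mathbb H$, with $\operatorname{Im}\Omega>0$, such that

$$\Omega'(\zeta)+\Omega(\zeta)^2+\bar\epsilon(\zeta)=0. \tag{9}$$

Equivalently, $\Omega=\psi'/\psi$, where $\psi''+\bar\epsilon\psi=0$.

To construct it, let $\mathcal S$ be the set of holomorphic maps from $\mathbb H$ to the closed upper half-plane, including $\infty$. The Cayley transform identifies $\mathcal S$ with the holomorphic functions bounded by 1. This set is convex, and it is compact under locally uniform convergence.

For $h>0$, define $(K_h\Omega)(\zeta)$ as the value at $x=h$ of the solution of

$$\frac{dZ}{dx}=Z^2+\bar\epsilon(\zeta+h-x),\qquad Z(0)=\Omega(\zeta+h).$$

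By the flux identity, this evolution is a Möbius map of the closed half-plane into the open one. It depends holomorphically on $\zeta$. Thus $K_h$ maps $\mathcal S$ continuously into itself, and $K_hK_{h'}=K_{h+h'}$.

By the Schauder–Tychonoff theorem, the fixed points of $K_{2^{-n}}$ form a nonempty compact set. These sets decrease with $n$, so they have a common element $\Omega$, which takes values in $\mathbb H$. Letting $h=2^{-n}\to0$ in $K_h\Omega=\Omega$ gives Eq. (9).

The Nevanlinna representation of $\Omega$ has no linear term. Otherwise $|\Omega(iy)|^2$ would grow as $y^2$, while $\Omega'(iy)$ and $\bar\epsilon(iy)$ are $O(y)$. Therefore

$$\Omega(\zeta)=\Omega_0+\int\Big(\frac1{s-\zeta}-\frac s{1+s^2}\Big)\nu(ds), \tag{10}$$

with $\Omega_0$ real and $\nu$ a nonzero positive measure. Note that $|\psi(s+iy)|$ decreases with $y$, since its logarithmic derivative is $-\operatorname{Im}\Omega$. We extend $\bar\epsilon$, $\Omega$ and $\psi$ to the lower half-plane by complex conjugation, as in $\psi(\zeta^*)=\psi(\zeta)^*$.

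### C. Probability Distribution of the Admittance

Let $G=\sum_lw_l\delta_{s_l}$ be the gamma random measure with mean $\nu$. This means that the pairs $(s_l,w_l)$ form a Poisson process of intensity $\nu(ds)\,w^{-1}e^{-w}dw$. Our main result is the following.

> For every medium (4) and any distinct $\zeta_1,\dots,\zeta_N\in\mathbb H$, the admittances $Z(kL,\zeta_j)$ converge jointly in law, as $L\to\infty$, to the values at $\zeta_j$ of
> $$\mathcal Z(\zeta)=\Omega(\zeta)+\int\frac{G(ds)-\nu(ds)}{s-\zeta}. \tag{11}$$

In particular, $\Omega$ is the limiting average admittance, so the solution of Eq. (9) with positive imaginary part is unique.

By Eq. (10), $\operatorname{Im}\mathcal Z=\operatorname{Im}\zeta\int|s-\zeta|^{-2}G(ds)$, which is almost surely positive. By Sec. III A, it is then enough to prove that the law of (11) is stationary. We compute its transform, separate the variables in the generator, and combine the two.

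Put $\zeta_{N+j}=\zeta_j^*$, $Z_{N+j}=Z_j^*$ and $e_u=\exp\sum_{j=1}^{2N}u_jZ_j$. Define coordinates $\lambda_1,\dots,\lambda_{2N}$ by

$$A(s)\equiv1-\sum_j\frac{u_j}{s-\zeta_j}=\frac{\prod_m(s-\lambda_m)}{\prod_j(s-\zeta_j)}. \tag{12}$$

For small $u$, each $\lambda_m$ is close to $\zeta_m$. We take all $u_j\neq0$, and the other cases follow by continuity. The residues of Eq. (12) give

$$u_j=-\frac{\prod_m(\zeta_j-\lambda_m)}{\prod_{l\ne j}(\zeta_j-\zeta_l)}.$$

Writing $\partial_m=\partial/\partial\lambda_m$, we have

$$\partial_mu_j=\frac{u_j}{\lambda_m-\zeta_j},\qquad \partial_m^2u_j=0,\qquad \sum_j\partial_mu_j=1. \tag{13}$$

The last relation is just $A(\lambda_m)=0$.

*The transform.* We use the exponential formula for Poisson processes and

$$\int_0^\infty(e^{w\phi}-1-w\phi)\,w^{-1}e^{-w}dw=-\ln(1-\phi)-\phi .$$

Under the law of (11) this gives

$$\ln\langle e_u\rangle=\sum_ju_j\Omega(\zeta_j)-\int\big[\ln A(s)+1-A(s)\big]\nu(ds). \tag{14}$$

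The expression is finite for small complex $u$, so $\mathcal Z$ has exponential moments. Differentiating with the help of Eqs. (13) and (10), we find

$$\partial_m\ln\langle e_u\rangle=\sum_j(\partial_mu_j)\Big\{\Omega(\zeta_j)+\int\Big(\frac1{s-\lambda_m}-\frac1{s-\zeta_j}\Big)\nu(ds)\Big\}=\Omega(\lambda_m).$$

Since $u=0$ corresponds to $\lambda_m=\zeta_m$,

$$\langle e_u\rangle=\prod_{m=1}^{2N}\frac{\psi(\lambda_m)}{\psi(\zeta_m)}. \tag{15}$$

*The generator.* The generator of Eq. (6) acts on exponentials as

$$\mathcal Le_u=\Big[\sum_ju_jZ_j^2+\Phi(u)\Big]e_u,\qquad \Phi(u)=\ln\Big\langle \exp\sum_ju_j\Lambda(1,\zeta_j)\Big\rangle .$$

Averaging over the exponential strengths gives

$$\Phi=\sum_ju_j\bar\epsilon(\zeta_j)+D\Big(\sum_ju_j\Big)^2+\int\Big[\frac1{A(\Delta)}-1-\sum_j\frac{u_j}{\Delta-\zeta_j}\Big]\rho(d\Delta).$$

Write $1/A(s)=1+\sum_mc_m/(s-\lambda_m)$. Expansion at infinity shows that

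$$\sum_m c_m=\sum_j u_j,\qquad \sum_m c_m\lambda_m=\sum_j u_j\zeta_j+\Big(\sum_j u_j\Big)^2 .$$

Comparing with Eq. (5), we obtain

$$\Phi=\sum_mc_m\,\bar\epsilon(\lambda_m). \tag{16}$$

Next let $V(s)=\sum_ju_jZ_j/(s-\zeta_j)$. By Eq. (13), $\partial_m^2e_u=V(\lambda_m)^2e_u$. The rational function $V^2/A$ has residue $c_mV(\lambda_m)^2$ at $\lambda_m$ and residue $-u_jZ_j^2$ at $\zeta_j$. It decays as $s^{-2}$, so its residues add to zero. Hence

$$\sum_ju_jZ_j^2\,e_u=\sum_mc_m\,\partial_m^2e_u. \tag{17}$$

Equations (16) and (17) give the separated form

$$\mathcal Le_u=\sum_mc_m\big[\partial_m^2+\bar\epsilon(\lambda_m)\big]e_u. \tag{18}$$

*Stationarity.* Average Eq. (18) and insert Eq. (15). Every term vanishes because $\psi''+\bar\epsilon\psi=0$. Thus $\langle\mathcal Le_u\rangle=0$ for small $u$.

Because of the exponential moments, this average is holomorphic in a neighborhood of the subspace $u_{N+j}=-u_j^*$, on which $e_u$ is a plane wave. It therefore vanishes for all plane waves. For these, $|\mathcal Le_u|\le\text{const}\,(1+|u|^2)(1+|Z|^2)$. Fourier superposition then gives $\langle\mathcal L\varphi\rangle=0$ for every $\varphi\in C_c^\infty(\mathbb C^N)$.

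We now use Echeverría's theorem (Ref. [17], Theorem 4.9.17). It concerns an operator on the continuous functions vanishing at infinity that satisfies the positive maximum principle and whose domain is a dense algebra. If a probability law annihilates the range of the operator, then the martingale problem has a stationary solution with that one-point law.

These hypotheses hold for $\mathcal L$ on $C_c^\infty(\mathbb C^N)$. The drift in Eq. (6) is locally Lipschitz, and solutions starting in $\mathbb H^N$ do not explode. The solution of the martingale problem therefore has the same law as the solution of Eq. (6) [18]. This proves the main result.

For a single frequency, take $\zeta_1=i\eta$ and $e_u=e^{ipX-qY}$. The numerator of $A$ is then $s^2-ips+\eta^2+\eta q$. Define $F(y)=\psi(iy)/\psi(i\eta)$ and $\tilde F(y)=F(y^*)^*$. Equation (15) becomes

$$f(p,q)\equiv\langle e^{ipX-qY}\rangle=F\Big(Q+\frac p2\Big)\tilde F\Big(Q-\frac p2\Big),\qquad Q=\sqrt{\eta^2+\eta q+\frac{p^2}4}. \tag{19}$$

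For real $p$ and $\operatorname{Re}q\ge0$ we have $\operatorname{Re}Q>|p|/2$. Both sides are holomorphic near this set, so Eq. (19) holds throughout it.

### D. Media for Which the Variables Separate

For real $p$ and $q>|p|$, the arguments $y_{1,2}=Q\pm p/2$ range over $y_1,y_2>\eta$, with

$$p=y_1-y_2,\qquad q=\frac{y_1y_2}{\eta}-\eta .$$

The product form (19) characterizes our class in the following sense.

> Let $\Lambda$ be any process with stationary independent increments, finite variance and nondecreasing imaginary part. Suppose that Eq. (6) has a stationary law in $\mathbb H$ with finite variance. If its transform equals $F_1(y_1)F_2(y_2)$ on $y_1,y_2>\eta$ for some $\eta>0$, then $\Lambda$ has the form (4) with $\zeta=i\eta$.

To prove this, write $e(v)=e^{ip\operatorname{Re}v-q\operatorname{Im}v}$. The Lévy–Khintchine formula reads

$$\Phi=ipb_0-Dp^2-\gamma q+\int\big[e(v)-1-ip\operatorname{Re}v\big]\Pi(dv).$$

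The jump measure $\Pi$ lives on the closed upper half-plane without the origin, and $\int(|v|^2+\operatorname{Im}v)\,\Pi(dv)<\infty$.

Equation (17) does not depend on the medium. With $\lambda_1=iy_1$ and $\lambda_2=-iy_2$, it turns the stationarity condition into

$$(y_1^2-\eta^2)\,\partial_{y_1}^2f-(y_2^2-\eta^2)\,\partial_{y_2}^2f+i(y_1+y_2)\Phi f=0 .$$

The factors $F_1$ and $F_2$ never vanish, because $f>0$ when $y_1=y_2$. Dividing by $f$, we see that $\partial_{y_1}\partial_{y_2}[(y_1+y_2)\Phi]=0$.

We carry out the derivatives and divide by $y_1+y_2$. In polar coordinates $v=\varrho e^{i\vartheta}$, the result is

$$2\Big(D-\frac\gamma\eta\Big)e(0)+\int\Big(1-\frac{\sin\vartheta}{\eta}\,\partial_\varrho\Big)\big(\varrho^2e\big)\,\Pi(dv)=0. \tag{20}$$

By analyticity in $q$ and continuity, Eq. (20) holds for all real $p$ and $\operatorname{Re}q\ge0$. By Fourier superposition it holds with $e$ replaced by any smooth function of compact support.

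Test functions supported away from the origin give

$$\Pi+\frac{\sin\vartheta}{\eta}\,\partial_\varrho\Pi=0$$

in the sense of distributions. This equation contains no angular derivative, so it can be restricted to any measurable set of angles. On the real axis it gives $\Pi=0$. For $0<\vartheta<\pi$ it gives $\Pi=e^{-\eta\varrho/\sin\vartheta}d\varrho\,\Sigma(d\vartheta)$ for some measure $\Sigma$.

Along each ray, this is the law of $w/(\Delta-i\eta)$ with $w$ exponential and $\Delta=\eta\cot\vartheta$. Finite variance gives the required condition on $\rho$. For such $\Pi$, integration by parts shows that the integral in Eq. (20) vanishes identically. Hence $\gamma=D\eta$, which completes the proof.

### E. Localization Length

From $E(0)=t$ and $E(kL)=1+r$ we have

$$\ln T=\ln|1+r|^2+2\int_0^{kL}X\,dx .$$

The first term converges in law. By Sec. III A, $X$ differs from the stationary solution $X_1$ by $o(Y_1)$, and $Y_1$ has a finite mean. The ergodic theorem then shows that $-L^{-1}\ln T$ converges in probability to

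$$\frac1\xi=-2k\operatorname{Re}\Omega(i\eta). \tag{21}$$

This number is positive. Indeed, $\ln J_1=\ln Y_1-2\int X_1dx+\text{const}$, and $\ln J_1$ has stationary increments of positive mean.

Equation (21) also follows from the classical Fourier method [12–14], in which $F(\eta+s)=\langle e^{isZ}\rangle$ is the basic object. The content of Eq. (19) is that, in our class, this one function determines the joint law of $Z$ and $Z^*$.

## IV. RESULTS

In this section we assume that one of three conditions holds: $D>0$; $\rho$ is finite and $1+a>0$; or $\rho$ is a constant multiple of Lebesgue measure. Averages refer to the limit $L\to\infty$.

### A. Probability Distribution of the Reflectance and the Phase

The measure $\nu$ has infinite mass. Otherwise $\Omega(iy)$ would tend to a real limit and $\Omega'(iy)$ to zero as $y\to\infty$. By Eq. (9), $\bar\epsilon(iy)$ would then tend to a nonpositive number, which our assumption excludes.

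Equation (14) gives

$$|f(p,-iu)|=\exp\Big\{-\frac12\int\ln\Big[1+\frac{(ps+\eta u)^2}{(s^2+\eta^2)^2}\Big]\nu(ds)\Big\}.$$

For any $M$, choose two disjoint compact sets, each of $\nu$-mass at least $M$. For every $(p,u)$, on at least one of them $|ps+\eta u|$ exceeds a fixed multiple of $(p^2+u^2)^{1/2}$. Thus $f(p,-iu)$ decays faster than any power, and $Z$ has a smooth bounded density $P_Z$.

With $X+iY=i(1-r)/(1+r)$, the joint density of $R$ and $\theta$ is the absolutely convergent integral

$$P(R,\theta)=\frac{2P_Z}{|1+r|^4}=\frac1{2\pi^2|1+r|^4}\iint e^{-ipX-iuY}f(p,-iu)\,dp\,du. \tag{22}$$

Both marginal distributions follow, with no truncation or interpolation. The identity $1+r=2\int_0^\infty e^{-s+isZ}ds$ also gives the moments. For $n,m\ge1$,

$$\langle(1+r)^n(1+r^*)^m\rangle=\frac{2^{n+m}}{(n-1)!\,(m-1)!}\int_0^\infty\!\!\int_0^\infty s^{n-1}s'^{\,m-1}e^{-s-s'}f(s-s',s+s')\,ds\,ds' .$$

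From Eq. (11), the fluctuation $\delta Z=Z-\Omega$ satisfies

$$\langle\delta Z(\zeta)\,\delta Z(\zeta')\rangle=\frac{\Omega(\zeta)-\Omega(\zeta')}{\zeta-\zeta'},\qquad \langle|\delta Z(i\eta)|^2\rangle=\frac{\operatorname{Im}\Omega(i\eta)}\eta. \tag{23}$$

In each of the following three cases, $\psi$ is the only solution, up to a factor, that stays bounded as $\zeta\to i\infty$.

*A single line.* Take $n$ resonators per unit $x$ in a lossless host of index $\kappa=\sqrt{1+a}$. Let the detunings have a Lorentzian distribution with center $\Delta_0$ and half-width $\sigma\ge0$. Then $\bar\epsilon=\kappa^2+n/(\Delta_0-i\sigma-\zeta)$, and $\psi$ is a Whittaker function:

$$\psi(\zeta)=W_{-in/2\kappa,\;1/2}\big(-2i\kappa(\zeta-\Delta_0+i\sigma)\big). \tag{24}$$

At $\sigma=0$ this solves the problem of Poisson scatterers with exponential strengths and any fixed loss angle.

*A broad band.* Take $D=0$ and $\rho(d\Delta)=n\,d\Delta$. Then $\bar\epsilon$ is the constant $\epsilon_c=b+i\pi n$, and $\Omega=i\sqrt{\epsilon_c}$. Equation (19) reduces to

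$$f=\exp[\,ip\operatorname{Re}\Omega-2(Q-\eta)\operatorname{Im}\Omega\,].$$

This is the transform of

$$P_Z=\frac{\eta\operatorname{Im}\Omega}{\pi Y^2}\,e^{-\eta|Z-\Omega|^2/Y}.$$

To check it, do the Gaussian integral over $X$ and use $\int_0^\infty Y^{-3/2}e^{-\mu Y-\mu'/Y}dY=\sqrt{\pi/\mu'}\,e^{-2\sqrt{\mu\mu'}}$.

Let $r_0=(1-\sqrt{\epsilon_c})/(1+\sqrt{\epsilon_c})$ be the Fresnel coefficient, $R_0=|r_0|^2$, and $\tilde\beta=2\eta\operatorname{Re}\sqrt{\epsilon_c}$. Then

$$P(R,\theta)=\frac{\tilde\beta}{\pi(1-R)^2}\exp\Big[-\frac{2\tilde\beta\,|r-r_0|^2}{(1-R)(1-R_0)}\Big], \tag{25}$$

$$P_R(R)=\frac{2\tilde\beta}{(1-R)^2}\exp\Big[-\frac{2\tilde\beta(R+R_0)}{(1-R)(1-R_0)}\Big]\,I_0\Big(\frac{4\tilde\beta\sqrt{RR_0}}{(1-R)(1-R_0)}\Big). \tag{26}$$

At $r_0=0$ these reduce to the RPA law [3,5]. In general, Eq. (25) is that law seen through an impedance step, and here it is exact at every density and damping. The phase is concentrated around $\arg r_0$. For large $\tilde\beta$ the reflectance peaks near $R_0$ instead of zero. Both features were seen numerically for white noise in Ref. [7].

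*White noise.* For $\rho=0$,

$$\psi(\zeta)=\operatorname{Ai}\big(e^{-i\pi/3}D^{-2/3}(1+a+D\zeta)\big). \tag{27}$$

This is the one-channel case of the problem treated in Ref. [8].

### B. The Amplifying Case

The amplifying partner of a sample has the complex conjugate permittivity. Conjugating Eq. (1) exchanges incoming and outgoing waves, so its scattering matrix is $(S^*)^{-1}$ [6]. If $r'$ is the reflection coefficient of the absorbing sample from the left, this gives

$$\frac1{r_{\rm amp}^*}=r-\frac{t^2}{r'} .$$

By Eq. (21), $t\to0$ in probability. By mirror symmetry, $r'$ has the same law as $r$, whose limit has no atom at zero. Hence $r_{\rm amp}$ converges in law to $1/r^*$, and

$$P_{\rm amp}(R,\theta)=R^{-2}P(1/R,\theta),\qquad R>1. \tag{28}$$

This proves Kim's dual relations in the long-sample limit for the whole class.

The tail of Eq. (28) is governed by $P_R(0)=4\pi P_Z(i)$. To show that this is positive, we first show that $\nu$ has full support. The function $j(s,y)=|\psi|^2\operatorname{Im}\Omega$, evaluated at $s+iy$, obeys $\partial_sj=-|\psi|^2\operatorname{Im}\bar\epsilon<0$. If $\nu$ vanished near some $s_0$, then $j(s_0,y)\to0$ as $y\to0$. For $s\ge s_0$ and $y\le1$ we would have

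$$\operatorname{Im}\Omega(s+iy)\le \frac{j(s_0,y)}{|\psi(s+i)|^2}\to0 .$$

Then $\Omega$ would be real and increasing on $(s_0,\infty)$. By Eq. (9), $\bar\epsilon$ would be real and negative there, which is false at large $s$ under our assumption.

The intensity $\Pi_\nu$ of the terms $v=w_l/(s_l-i\eta)$ in Eq. (11) therefore has full support in $\mathbb H$. Since $Y$ is the sum of their imaginary parts, the Mecke formula [19] gives

$$Y\,P_Z(Z)=\int P_Z(Z-v)\,\operatorname{Im}v\;\Pi_\nu(dv).$$

Both sides are continuous, so this holds at every point. A convergent Poisson sum of positive terms is arbitrarily small with positive probability. Hence $P_Z>0$ on some open subset of $\{Y<1\}$, and the right side is positive at $Z=i$.

It follows that the amplifying reflectance has the tail $4\pi P_Z(i)/R^2$, and **its average is infinite at every gain**. Reference [7] inferred a finite average at large gain from numerical curves on which $P_R(0)$ appeared to vanish. That conclusion does not hold. Equation (26) illustrates how $P_R(0)$ can be positive but exponentially small.

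### C. Criterion for the Random Phase Approximation

For white noise with $a=0$, Kim fitted the minimum of $\langle R\rangle$ by $\beta_{\min}\approx2.04\,C^{0.58}$. We show that, as $C\to\infty$,

$$\beta_{\min}\sim(2C)^{2/3},\qquad \min_\beta\langle R\rangle\sim\tfrac34(2C)^{-2/3}. \tag{29}$$

The large-argument expansion of Eq. (27) gives, uniformly in $\eta$,

$$\Omega(i\eta)=i\sqrt{1+i\gamma}-\frac{D}{4(1+i\gamma)}+O(D^2). \tag{30}$$

Consider any sequence of parameters with $D=2/C\to0$. After passing to a subsequence, one of three cases occurs.

First, let $\eta$ stay bounded. Equation (19) gives $\langle e^{-Y}\rangle=\exp[-2(\sqrt{\eta^2+\eta}-\eta)]+o(1)$, which stays away from $e^{-1}$. So $Z$ does not tend to $i$ in probability, and $\langle R\rangle$ stays away from zero.

Second, let $\eta\to\infty$ with $\gamma$ bounded away from zero. Equation (23) shows that $Z/\Omega\to1$ in probability, while $\Omega$ stays away from $i$. Again $\langle R\rangle$ stays away from zero.

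Third, let $\eta\to\infty$ and $\gamma\to0$. Since $D=\gamma/\eta$, Eqs. (23) and (30) give

$$d^2\equiv\langle|Z-i|^2\rangle\sim\frac{\gamma^2}4+\frac1\eta .$$

The fourth cumulant of (11) is $6\int(s^2+\eta^2)^{-2}\nu(ds)\le6\eta^{-3}\operatorname{Im}\Omega$, so $\langle|Z-i|^4\rangle=O(d^4)$. Because $|Z+i|\ge1$, we also have $\big|R-\tfrac14|Z-i|^2\big|\le\tfrac34|Z-i|^3$. Therefore

$$\langle R\rangle\sim\frac{d^2}4\sim\frac{\beta^2}{16C^2}+\frac1{2\beta}. \tag{31}$$

Only the third case can contain the minimum, and minimizing Eq. (31) gives Eq. (29). The first term is coherent Fresnel reflection, which the RPA omits. The second is the RPA backscattering. The two are comparable when $\beta$ is of order $C^{2/3}$.

### D. Localization Length

Equation (9) differs from the effective-medium relation $\Omega^2=-\bar\epsilon$ only by the term $\Omega'$. For the broad band this term vanishes, and

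$$\xi^{-1}=2k\operatorname{Im}\sqrt{\epsilon_c},$$

independently of the damping. For a single line, $\xi$ follows from Eqs. (21) and (24). For white noise with $a=0$, Eq. (30) gives

$$\frac{C}{k\xi}=2C\operatorname{Im}\sqrt{1+i\gamma}+\frac1{1+\gamma^2}+O(C^{-1}).$$

For $\gamma\ll1$ this reproduces the RPA value $1+\beta$ [4].

## V. CONCLUSION

We have obtained the exact long-sample distribution of the reflection coefficient for one-dimensional media with resonant absorbers and an arbitrary distribution of resonance frequencies. The admittance is the Stieltjes transform of a gamma random measure, whose mean follows from one linear second-order equation in the detuning. This extends the exact solution from Gaussian noise with uniform absorption to an infinite-dimensional class with strong scatterers and random absorption. Among passive media with uncorrelated disorder of finite variance, the class consists of exactly those whose transform has the product form (19).

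We have also proved the dual relation for long samples, shown that the average amplified reflectance always diverges, and replaced the fitted exponent in Kim's criterion by its asymptotic value $2/3$.

The solution is limited to one channel and to the limit $L\to\infty$. It requires exponential strengths and a common damping, and Sec. III D shows that these requirements cannot be relaxed without losing the product form. Since Eq. (18) is an identity for the generator, it may also be a useful starting point for samples of finite length.
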